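\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\varpi}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Connected subgroups of $SO(p,q)$ acting irreducibly on $\R^{p,q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $p$ we list the connected irreducible subgroups of $SO(p,q)$ with $q>p(p+1)/2$. They are products of $SO_0(a,b)$, $SU(a,b)$ or $Sp(a,b)$, in its defining representation, with a compact group, and the bound on $q$ is optimal for each $p\ge2$. The list comes from a structure theorem in a linear range. If $q>2p$, the non-compact factors act by tensor representations of these three families, with two exceptions. If $q>5p/2$, the total tensor degree $k$ obeys the sharp inequality $\binom{kq/p}{k}\le q$. For $p\le 7$ we obtain the full list for all $q>p$.\\[1mm]
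{\em MSC:} 22E46; 17B10; 53C29.\\[1mm]
{\em Keywords:} Irreducible orthogonal representations; signature; Dirac operator.
\end{abstract}

\section{Background, results, and applications}

Holonomy and isotropy groups of a pseudo-Riemannian manifold are subgroups of $O(p,q)$, and when $p$ is small, irreducibility alone leaves few candidates. Di Scala and Olmos \cite{DO} showed that $SO_0(1,q)$ has no proper connected irreducible subgroup. For $p=2$, Di Scala and Leistner \cite{DL} found that the proper ones are $U(1,q/2)$, $SU(1,q/2)$, $S^1\cdot SO_0(1,q/2)$ and one isolated group, $SO_0(1,2)\subset SO(2,3)$. For larger $p$ we know only of partial results. Cort\'es and Meinke \cite{CM} treat the $\HH$-irreducible subgroups of $Sp(1,n)$, and Bogachev \cite{Bo} studies irreducible groups in index three under a condition on the limit cone. The signature of a given representation can be computed, by work of Karpelevich \cite{Ka} and by the closed formula of Kalinov, Vogan and Xu \cite{KVX}. Our concern is the inverse problem of finding the representations with a given signature.

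Throughout, $1\le p<q$, and conjugacy refers to $O(p,q)$. Let $\F=\R,\C$ or $\HH$, let $1\le a<b$, and let $C$ be a compact connected group that acts $\F$-irreducibly on $\F^d$. It may be trivial if $d=1$. We call the following groups, acting on $\F^{a,b}\otimes_\F\F^d=\R^{p,q}$, and their conjugates {\em standard}:
\begin{enumerate}
\item $SO_0(a,b)\cdot C$ with $C\subset SO(d)$ and $(p,q)=(da,db)$,
\item $SU(a,b)\cdot C$ with $C\subset U(d)$ and $(p,q)=(2da,2db)$,
\item $Sp(a,b)\cdot C$ with $C\subset Sp(d)$ and $(p,q)=(4da,4db)$.
\end{enumerate}
Let $\cH_k$ be the $SO_0(1,m)$-module of homogeneous harmonic polynomials of degree $k$ on $\R^{1,m}$, $m\geq2$. Its signature is $\big(\binom{m+k-2}{k-1},\binom{m+k-1}{k}\big)$.

\begin{theo}\label{list}
If $q>p(p+1)/2$, a connected Lie subgroup of $SO(p,q)$ is irreducible on $\R^{p,q}$ if and only if it is standard. If $q=p(p+1)/2$, there is exactly one more conjugacy class, that of $SO_0(1,p)$ acting on $\cH_2$.
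\end{theo}

For $p=2$ this is the list of \cite{DL}, whose isolated group is the first member of the extremal series.

Much of the structure persists when $q$ is only linear in $p$. We call $\mf{so}(a,b)$, $\mf{su}(a,b)$ and $\mf{sp}(a,b)$ with $1\le a<b$ the {\em unbalanced} algebras. Let $E=\C^N$ be the defining module, so that $N=a+b$, $a+b$ or $2(a+b)$. A non-trivial irreducible module is a {\em tensor module of degree $k$} if it occurs in $(E\oplus E^*)^{\otimes k}$ and $k$ is minimal. If $G\subset SO(p,q)$ is connected and irreducible, an irreducible summand of $\C^{p+q}$ is a tensor product with one factor $W_i$ for each non-compact simple ideal $\g_i$ of the Lie algebra, and one factor for the compact part. We call the pairs $(\g_i,W_i)$ the {\em factors} of $G$.

\begin{theo}\label{linear}
Let $G\subset SO(p,q)$ be connected and irreducible.
\begin{enumerate}
\item If $q>2p$, the factors of $G$ are tensor modules of unbalanced algebras, except that one factor may be $\Lambda^3\C^6$ for $\mf{sl}(3,\HH)$ or the adjoint module of $\mf f_{4(-20)}$. If $q>7p/3$ there is no exception. For each $\varepsilon>0$, only finitely many non-tensor factors occur in the whole range $q\ge(1+\varepsilon)p$.
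\item If $q>5p/2$, the sum $k$ of the degrees of the factors satisfies
\begin{equation}\label{KK}
\binom{kq/p}{k}\le q .
\end{equation}
Equality holds if and only if $G$ is some $SO_0(1,m)$ acting on $\cH_k$.
\end{enumerate}
\end{theo}

The constants $7/3$ and $5/2$ are optimal. The module $\Lambda^3\C^6$ embeds $SL(3,\HH)$ irreducibly in $SO(12,28)$. The module $\Lambda^3_0\C^6$ embeds $Sp(1,2)$ irreducibly in $SO(8,20)$, and here $k=3$ and (\ref{KK}) fails. Inequality (\ref{KK}) has the shape of Lov\'asz's version of the theorems of Kruskal--Katona and Macaulay, although our proof does not use them.

\begin{cor}\label{quad}
If $q>\max\{\frac52p,\ \frac p6(3+\sqrt{8p+1})\}$, a connected irreducible group is standard, or it has exactly two factors, both of degree one, or a single factor, of degree two.
\end{cor}

\begin{cor}\label{dense}
Let $p,q$ be coprime and $q>p(p+1)/2$. Then $SO_0(p,q)$ has no proper connected irreducible subgroup. If all finite index subgroups of $\Gamma\subset O(p,q)$ are irreducible, the Zariski closure of $\Gamma$ contains $SO_0(p,q)$.
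\end{cor}

For small $p$ the remaining values of $q$ can be settled by hand.

\begin{theo}\label{small}
Let $p\le7$ and $q>p$. Up to conjugacy, the non-standard connected irreducible subgroups of $SO(p,q)$ are the images of the following groups:
\begin{enumerate}
\item $SO_0(1,2)$ on $\cH_p$ for $p\ge2$, and $SO_0(1,p)$ on $\cH_2$ for $p\ge3$ and on $\Lambda^2$ for $p\ge4$,
\item $SO_0(1,m)\cdot SO_0(1,l)$ on $\R^{1,m}\otimes\R^{1,l}$, where $2\le m\le l$ and $m+l=p$,
\item the groups in the table below, in which $[S^1]$ is an optional factor.
\end{enumerate}
\end{theo}
\begin{center}\small
\begin{tabular}{c|p{12.2cm}}
$(p,q)$ & groups\\\hline
$(3,4)$ & $G_{2(2)}$\\
$(3,5)$ & $SL(3,\R)$ adjoint\\
$(4,6)$ & $SO_0(2,3)$ adjoint;\ $S^1\cdot SO_0(1,2)$ on $\cH_2^\C$\\
$(4,8)$ & $[S^1]\,SU(1,2)$ on $S^2\C^3$\\
$(6,8)$ & $SO_0(2,3)$ on $S^2_0$;\ $G_{2(2)}$ adjoint;\ $Sp(6,\R)$ and $Sp(1,2)$ on real forms of $\Lambda^2_0\C^6$;\ $S^1\cdot G_{2(2)}$ on $\C^7$;\ $S^1\cdot SO_0(1,2)$ on $\cH_3^\C$\\
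$(6,9)$ & $SO_0(3,3)$ adjoint;\ $SU(1,3)$ adjoint;\ $SO(3)\cdot SO_0(1,2)$ on $\R^3\otimes\cH_2$\\
$(6,10)$ & $SO_0(1,3)$ on $\cH_3$;\ $Sp(4,\C)$ on Hermitian $4\times4$ matrices;\ $S^1\cdot SL(3,\R)$ on $\mf{sl}(3,\C)$\\
$(6,12)$ & $S^1\cdot SO_0(1,3)$ on $\cH_2^\C$;\ $[S^1]\,SL(3,\C)$ on $\C^3\otimes(\overline{\C^3})^*$\\
$(6,14)$ & $[S^1]\,SU(1,3)$ on $S^2\C^4$\\
$(7,8)$ & $SO_0(2,4)$ adjoint;\ $SO_0(1,2)\cdot SO_0(2,3)$ on $\R^{1,2}\otimes\R^{2,3}$;\ $SO_0(1,2)\cdot SO_0(1,2)$ on $\R^{1,2}\otimes\cH_2$
\end{tabular}
\end{center}

The method of \cite{DL} needs the totally geodesic submanifolds of the symmetric space of $SO(p,q)$, which are not classified for general $p$. We work instead with the ratio $\sigma=(q-p)/(q+p)$, in three steps.
\begin{enumerate}
\item Following \cite{KVX}, we bound $\sigma$ by means of the kernel of a Dirac operator. The bound $B(\lambda)$ turns out to be decreasing and log-convex in the highest weight $\lambda$.
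\item Using $B$, restricted roots and a fourth moment, we show that $\sigma\le1/3$ for all non-tensor factors but two.
\item Since Weyl's dimension polynomial is log-concave, (\ref{KK}) reduces to the edges of a cone of dominant weights, where we verify it.
\end{enumerate}
We do not treat $p=q$, and for $p\ge8$ and $q\le2p$ we obtain only the finiteness statement of Theorem \ref{linear}.

\section{Algebraic preliminaries}

\subsection{Reduction to simple factors}

An irreducible complex module $W$ of a real Lie algebra is {\em Hermitian} if it has a non-zero invariant Hermitian form. The form is unique up to a real factor. If its signature is $(p',q')$ with $p'\le q'$, we call $p'$ the {\em index} and put $\sigma(W)=(q'-p')/(q'+p')$. This number is multiplicative for outer tensor products.

\begin{lem}\label{red}
Let $G\subset SO(p,q)$ be connected and irreducible on $V=\R^{p,q}$. The invariant scalar product on $V$ is unique up to scale. The Lie algebra of $G$ is $\mf c\oplus\g_1\oplus\dots\oplus\g_s$, where $\mf c$ generates a compact group, $s\ge1$, and the $\g_i$ are non-compact and simple. The factors $W_i$ are non-trivial and Hermitian. If $W'=W_1\otimes\dots\otimes W_s$ has signature $(p',q')$, then
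\[(p,q)=\mu\,(p',q'),\qquad\text{and so}\qquad \sigma=\prod\sigma(W_i),\]
for an integer $\mu\ge1$. If $\mu=1$, then $\mf c=0$ and $W'=V^\C$ is self-dual.
\end{lem}

\begin{proof}
(Compare \cite{DLN}.) Non-zero invariant symmetric forms are non-degenerate. Two independent ones would give a path of non-degenerate forms from the scalar product to its negative, forcing $p=q$.

The Lie algebra is reductive. Its centre consists of traceless elements of a field $\R$ or $\C$ of endomorphisms, so it is zero or spanned by a complex structure. This gives the decomposition. A compact group would preserve a definite form, so $s\ge1$.

Let $W\subset V^\C$ be irreducible. Either $W=V^\C$, and we put $e=1$, or $V\simeq W_\R$, and we put $e=2$. As $\dim W>p$, the Hermitian extension of the scalar product is non-zero on $W$. By uniqueness, $(p,q)$ is $e$ times the signature of $W$. Write $W=W_0\otimes W'$ with $W_0$ a unitary $\mf c$-module. Restricting to $\g_i$ shows that $W_i$ is non-trivial and isomorphic to its conjugate dual, hence Hermitian. The form on $W$ is then the product form, and $\mu=e\dim W_0$. If $\mu=1$, the character $W_0$ is self-dual and so trivial.
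\end{proof}

In particular, the representation determines $G$ up to conjugacy.

\subsection{A convex majorant for the signature}

Let $\g=\mf k\oplus\mf m$ be a Cartan decomposition of a non-compact simple algebra, with involution $\theta$. Extend a Cartan subalgebra $\mf t$ of $\mf k$ to one of $\g$, and choose a $\theta$-stable positive system $\Delta^+$ with half sum $\rho$. It determines positive roots $\Delta^+_{\mf k}$ of $\mf k$, with half sum $\rho_{\mf k}$. Let $\mathcal W^1$ be the set of $w$ in the Weyl group of $(\g,\mf t)$ for which $w\rho$ is $\mf k$-dominant.

Let $W$ be Hermitian. Its highest weight $\lambda$ is $\theta$-stable. There is a positive definite product on $W$ for which $\mf k$ is skew-adjoint and $\mf m$ is self-adjoint. The invariant form is given by a self-adjoint operator $J$ that commutes with $\mf k$ and anticommutes with $\mf m$. By Schur's lemma we may assume $J^2=1$, and then $\sigma(W)=|\tr J|/\dim W$.

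Let $S$ be a spin module of $\mf m$, with self-adjoint Clifford generators $\gamma_i$ belonging to an orthonormal basis $X_i$. The Dirac operator $\mathcal D=\sum X_i\otimes\gamma_i$ on $W\otimes S$ is self-adjoint. We use the following result, which is also the basis of \cite{KVX}.

\begin{theo}[Kostant; Huang, Kang and Pand\v zi\'c {\cite[Theorem 4.2]{HKP}}]
The kernel of $\mathcal D$ is the sum of the irreducible $\mf k$-modules with highest weights $w(\lambda+\rho)-\rho_{\mf k}$, $w\in\mathcal W^1$, with a common multiplicity that does not depend on $\lambda$.
\end{theo}

For $\Phi\subset\Delta^+$ and dominant $\lambda$, not necessarily integral, put
\[T_\Phi(\lambda)=\prod_{\alpha\in\Phi}\Big(1+\frac{\la\lambda,\alpha\ra}{\la\rho,\alpha\ra}\Big),\qquad D(\lambda)=T_{\Delta^+}(\lambda).\]
Thus $D$ is Weyl's dimension polynomial. For $w\in\mathcal W^1$, lift each element of $w^{-1}\Delta^+_{\mf k}$ to a root in $\Delta^+$, and let $\Phi_w$ be the set of the remaining positive roots. Up to sign, $\Phi_w$ restricts on $\mf t$ to the $w^{-1}$-image of the non-zero weights of $\mf m$. In equal rank, $\Phi_w=\{\alpha>0\mid w\alpha\text{ is non-compact}\}$. For $\theta$-stable dominant $\lambda$ define
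\begin{equation}\label{B}
B(\lambda)=\sum_{w}\frac{\pi_w}{T_{\Phi_w}(\lambda)}=\frac{Z(\lambda+\rho)}{Z(\rho)},\qquad Z(l)=\sum_w\prod_{\alpha\in\Phi_w}\la l,\alpha\ra^{-1},
\end{equation}
where the probabilities $\pi_w$ are proportional to $\prod_{\alpha\in\Phi_w}\la\rho,\alpha\ra^{-1}$. From now on $T$ denotes any one of the $T_{\Phi_w}$.

\begin{lem}\label{major}
We have $\sigma(W)\le B(\lambda)$. The function $\log B$ is convex, $\log D$ is strictly concave, and $B(\lambda+\lambda')\le B(\lambda)$. For every $\Phi$ and every real $j\ge1$,
\begin{equation}\label{super}
T_\Phi(\lambda+\lambda')\ge T_\Phi(\lambda)+T_\Phi(\lambda')-1,\qquad T_\Phi(j\lambda)\ge1+j\,(T_\Phi(\lambda)-1).
\end{equation}
\end{lem}

\begin{proof}
The involution $J\otimes1$ anticommutes with $\mathcal D$, so $|\tr J|\dim S\le\dim\ker\mathcal D$. For $\lambda=0$ the kernel is $S$. By Weyl's formula for $\mf k$, passing from $0$ to $\lambda$ multiplies the dimension of the summand for $w$ by $D(\lambda)/T_{\Phi_w}(\lambda)$, and at $\lambda=0$ this summand makes up the fraction $\pi_w$ of $S$. Hence $\sigma(W)\le B(\lambda)$.

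Each $\log T_\Phi$ is concave, strictly so if $\Phi$ spans, and sums of log-convex functions are log-convex. The other claims hold because $T_\Phi$ is a polynomial in the numbers $\la\lambda,\alpha\ra\ge0$ with non-negative coefficients and constant term one.
\end{proof}

\subsection{The classical algebras}\label{graphs}

We use the usual coordinates and put $\w_r=e_1+\dots+e_r$ and $l=\lambda+\rho$. In this subsection $a=b$ is allowed.

For $\mf{su}(a,b)$ the sets $\Phi_w$ correspond to the partitions of $\{1,\dots,N\}$ into two classes of sizes $a$ and $b$. They consist of the roots $e_i-e_{i'}$ with $i<i'$ in different classes.

For $\mf{sp}(a,b)$ we have $\rho_i=N/2+1-i$, and the indices $1,\dots,a+b$ are split into classes $I,I'$ of sizes $a,b$. For $\mf{so}(a,b)$ we have $\rho_i=N/2-i$, and the indices $1,\dots,\lfloor a/2\rfloor+\lfloor b/2\rfloor$ are split into classes $I,I'$ of sizes $\lfloor a/2\rfloor,\lfloor b/2\rfloor$. Form the complete bipartite graph on $I$ and $I'$. In the orthogonal case, if $a$ or $b$ is odd, add a vertex $*$, joined to $I$ if $b$ is odd and to $I'$ if $a$ is odd. The graph is connected, and $T(\lambda)$ is the product over its edges of
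\[f(i,i')=\frac{l_i^2-l_{i'}^2}{\rho_i^2-\rho_{i'}^2},\qquad f(i,*)=\frac{l_i}{\rho_i}.\]
All these factors are at least one. For $\lambda=\w_r$ and $i\le r$ we have $f(i,*)=1+1/\rho_i$ and
\begin{equation}\label{edge}
f(i,i')\ge1+\frac2{\rho_i+\rho_{i'}}\ \text{ for all }i',\qquad f(i,i')\ge\Big(1+\frac1{\rho_i}\Big)^2\ \text{ for }i'>r.
\end{equation}

\section{Factors that are not tensor modules}

In this section $\g$ is non-compact and simple, and $W$ is a non-trivial Hermitian module with highest weight $\lambda$. We prove the following statement.

\begin{prop}\label{nontensor}
Suppose that $W$ is not a tensor module of an unbalanced algebra. Then $\sigma(W)\le1/3$, except that $\sigma=2/5$ for $(\mf{sl}(3,\HH),\Lambda^3\C^6)$ and $\sigma=5/13$ for the adjoint module of $\mf f_{4(-20)}$. For each $\delta>0$, only finitely many such pairs $(\g,W)$ have $\sigma(W)\ge\delta$.
\end{prop}

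\subsection{Two general estimates}

\begin{lem}\label{cox}
Let $h$ be the Coxeter number of the restricted Weyl group, and $m$ the largest multiplicity of a simple restricted root. The signature of $W$ satisfies $q'-p'\le 2mp'/h$.
\end{lem}

\begin{proof}
The restricted weight spaces $W^\nu$ and $W^{\nu'}$ are orthogonal unless $\nu+\nu'=0$. Hence $q'-p'\le\dim W^0$ and $p'\ge\sum_{\alpha>0}\dim W^\alpha$. A vector killed by all simple root spaces lies in the highest restricted weight space, whose weight is not zero. So $\dim W^0\le m\sum_{\alpha\text{ simple}}\dim W^\alpha$. Finally, $\dim W^\alpha$ is constant on Weyl orbits, and the orbit of a simple root contains $h/2$ times as many positive roots as simple roots.
\end{proof}

The next proof uses the quartic trace identity for exceptional algebras, see Okubo \cite{Ok}.

\begin{lem}\label{quartic}
For $\g=\mf e_{6(-26)},\mf e_{6(-14)},\mf e_{7(-25)},\mf e_{8(-24)}$ we have $\sigma(W)\le1/3$.
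\end{lem}

\begin{proof}
Let $X_1,\dots,X_n$ be a Killing-orthonormal basis of $\mf m\oplus\mathrm i\mf k$ whose first $u$ elements span $\mf m$. Let $\tau=\tr/\dim W$, let $c$ be the scalar $\sum_{i\le n} X_i^2$, and put $A=\sum_{i\le u}X_i^2$. As $J$ anticommutes with $\mf m$, we have $\tau(JA)=0$. Therefore $\sigma(W)^2=\tau(J(1-tA))^2\le\tau((1-tA)^2)$ for all real $t$, which gives
\[\sigma(W)^2\le1-1/R,\qquad R=\tau(A^2)/\tau(A)^2.\]
In type $E$ all invariants of degree two and four come from the Killing form. So $\tau(X^2)=c|X|^2/n$ and $\tau(X^4)=\gamma|X|^4$ for some $\gamma$. For $M\in\{u,n\}$ put $a_M=\sum_{i,j\le M}\tau(X_i^2X_j^2)$ and $b_M=\sum_{i,j\le M}\tau(X_iX_jX_iX_j)$. Averaging $\tau(X^4)$ over a Gaussian vector in the span of $X_1,\dots,X_M$, and expanding commutators, we get
\[2a_M+b_M=\gamma M(M+2),\qquad 2(a_M-b_M)=\frac cn\sum_{i,j\le M}|[X_i,X_j]|^2.\]
The last sum is $n$ for $M=n$. It is $u/2$ for $M=u$, because $\operatorname{ad}X_i$ then interchanges $\mf k$ and $\mf m$. From $a_n=c^2$ we find $\gamma n(n+2)=3c^2-c/2$, and then $a_u=\tau(A^2)$ yields
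\[R=\kappa+\frac{n/u-2\kappa}{12c},\qquad\kappa=\frac{n(u+2)}{u(n+2)}.\]
For $\mf e_{6(-26)}$ we have $(n,u)=(78,26)$. The $\theta$-stable weight $\lambda$ lies in the root lattice, so $c\ge1$ and $R=\frac{21}{20}+\frac3{40c}\le\frac98$. In the other cases $(n,u)=(78,32),(133,54),(248,112)$, so $n/u\le\frac52$ and $1\le\kappa\le\frac{21}{20}$. The smallest Casimir value in type $E$ is $\frac{13}{18}$, and again $R\le\frac98$.
\end{proof}

\subsection{Proof of Proposition \ref{nontensor}}

If $\g$ is unbalanced, then $\g=\mf{so}(a,b)$ and $\lambda$ is half-integral. A boost has no kernel on $W$, so $W^0=0$ and $\sigma(W)=0$.

Now assume that $\g$ is not isomorphic to an unbalanced algebra. Lemma \ref{cox} gives $\sigma(W)\le1/3$ when $2m\le h$. By the tables of restricted roots \cite[Chapter X]{He}, this leaves the algebras of Lemma \ref{quartic} and algebras of the following five kinds.

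\paragraph{The algebra $\mf{sl}(3,\C)$.} For any complex $\g$, a Hermitian module has the form $U\otimes\overline U^*$. As a $\mf k$-module this is $U\otimes U$, and $J$ is the flip. So $\sigma(W)=1/\dim U$, which here is at most $1/3$.

\paragraph{The algebras $\mf{sl}(n,\HH)$, $n\ge3$.} There is a single $\Phi_w$, containing one root from each pair $\alpha\ne\theta\alpha$. Hence $B^2=T_\Psi/D$ with $\Psi=\{e_i-e_{2n+1-i}\mid i\le n\}$. Put $C_r=\binom{2n}r$. At $\w_r+\w_{2n-r}$, $1\le r\le n$, we have $D=C_r^2-C_{r-1}^2$ and $T_\Psi=\frac{2n+1}{2n+1-2r}=\frac{C_r+C_{r-1}}{C_r-C_{r-1}}$. So there $B=1/(C_r-C_{r-1})\le1/3$. By monotonicity only $\lambda=\w_n$ remains, where $B=2^n/C_n$. This is less than $1/3$ for $n\ge4$. For $n=3$ the module splits under $\mf k=\mf{sp}(3)$ as $6+14$, so $\sigma=2/5$.

\paragraph{The algebras $\mf{sp}(2,2)$ and $\mf{sp}(3,3)$.} Let $n=4$ or $6$ be the rank. By (\ref{edge}), $T(\w_1)\ge(1+1/n)^n\ge2$. At least $n-1$ edges meet $\{1,2\}$, so $T(\w_r)\ge(1+\frac2{2n-1})^{n-1}\ge2$ for $r\ge2$. By (\ref{super}), $B(\lambda)\le1/3$ unless $\lambda$ is fundamental. On $\Lambda^r_0\C^{2n}$ the trace of $J$ is, up to sign, the coefficient of $t^r$ in $(1-t^2)^{n+1}$. The resulting non-zero values of $\sigma$ are $\frac5{27},\frac{10}{42}$ and $\frac7{65},\frac{21}{429},\frac{35}{429}$.

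\paragraph{The algebras $\mf{so}^*(2n)$, $n\ge5$.} Here $\rho_i=n-i$. Each $\Phi_w$ comes from a two-colouring of the indices. It contains $e_i+e_{i'}$ for equal colours and $e_i-e_{i'}$ for different colours. For $i\le r\le n-2$, the pairs $(i,i')$ with $i'>r$ contribute at least $\prod_{i'>r}(1+\frac1{\rho_i+\rho_{i'}})=\frac{2n-r-i}{n-i}$ to $T(\w_r)$. Taking $i=r$ and $i=r-1$ gives $T(\w_1)\ge2$ and $T(\w_r)\ge3$ for $r\ge2$.

For a half-spin weight, each monochromatic pair contributes $1+1/(\rho_i+\rho_{i'})$, after changing the colour of $n$ if necessary. There are at least four such pairs among the last five indices, and one of them lies among the last three. So $T\ge\frac43\cdot\frac65\cdot\frac76\cdot\frac87>2$.

By (\ref{super}), only $\C^{2n}$ and the half-spin modules remain. The first has $\sigma=0$. The others are $\Lambda^{\rm even}\C^n$ and $\Lambda^{\rm odd}\C^n$, with $J$ alternating on the summands. So $|\tr J|$ is the absolute value of the real or imaginary part of $(1+\mathrm i)^n$, and $\sigma\le2^{\lfloor n/2\rfloor+1-n}\le1/4$.

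\paragraph{The algebra $\mf f_{4(-20)}$.} Put $x=2(\lambda+\rho)$, where $2\rho=(11,5,3,1)$. The positive short roots fall into three sets of four. The corresponding products are $P_1=x_1x_2x_3x_4$ and the products $P_2$, $P_3$ of the numbers $\frac12(x_1\pm x_2\pm x_3\pm x_4)$ with an even, respectively odd, number of minus signs. The three $\Phi_w$ are the unions of two of these sets. Since $P_2=P_1+P_3$, the function $Z$ is proportional to $1/(P_1P_3)$.

At $\lambda=0$ we have $(P_1,P_3)=(165,315)$. At the fundamental weights the values are $(273,495)$, $(195,960)$, $(672,693)$ and $(525,819)$. The last three give $B<1/3$. The first belongs to the adjoint module, which has signature $(16,36)$ and $B=5/13$. As $1/B$ is itself of the form $T_\Phi$, (\ref{super}) gives $B\le5/21$ at twice that weight. Monotonicity covers all other $\lambda$.

\paragraph{Finiteness.} Outside the unbalanced algebras $m\le8$. So $\sigma(W)\ge\delta$ bounds $h$ by Lemma \ref{cox}, which leaves finitely many $\g$. As $\mf k$ acts faithfully on $\mf m$, the restrictions of each $\Phi_w$ span the dual of $\mf t$. Thus $T(\lambda)\to\infty$ and $B(\lambda)\to0$ as $\lambda\to\infty$, which leaves finitely many $W$. \qed

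\section{Tensor modules and their degree}

Let $\g$ be unbalanced. After applying an automorphism in the orthogonal case, the highest weight of a tensor module is $\sum m_r\w_r$ with integers $m_r\ge0$. Its degree is $\sum m_r\min(r,N-r)$. Indeed, the Cartan product realises it in this tensor power, and a sum of fewer weights $\pm e_i$ cannot equal it.

We call {\em elementary} the $\theta$-stable weights $\w_r$ and, for $\mf{su}(a,b)$, also the weights $\w_r+\w_{N-r}$ with $r<N/2$. The highest weight of a self-dual Hermitian tensor module is a sum of self-dual elementary weights. Put
\[g_k(y)=\binom{y+k}{k},\qquad h_k(y)=\frac{y+2k}{y+k}\,g_k(y).\]
Both are polynomials in $y$ with non-negative coefficients, and $g_k<h_k<2g_k$ for $y>0$. For integers $y\ge1$,
\[g_k(y)=\prod_{c=1}^y\Big(1+\frac kc\Big),\qquad h_k(y)=\Big(1+\frac{2k}y\Big)g_k(y-1)\le g_k(y+1).\]

\begin{prop}\label{vertex}
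Let $v$ be elementary of degree $d$, with $B(v)>3/7$. There is an integer $y\ge1$ such that, for all integers $k\ge d$ and $j=k/d$,
\begin{enumerate}
\item[(a)] $B(jv)\le y/(y+2k)$,
\item[(b)] $D(jv)\ge h_k(y)$ if $v$ is self-dual, and $D(jv)\ge g_k(y)$ otherwise.
\end{enumerate}
If $v$ is self-dual and both are equalities, then $\g=\mf{so}(1,b)$ and $v=\w_1$.
\end{prop}

By (\ref{super}), claim (a) holds if $T(v)\ge1+2d/y$ for all $T$, and it is strict if these inequalities are. For (b) we need a comparison of products.

\begin{lem}\label{slopes}
Let $x_i,z_{i'}$ be positive numbers with $\max x_i\le\min z_{i'}$. If $\prod(1+jx_i)\ge\prod(1+jz_{i'})$ holds for $j=1$, it holds for all $j\ge1$. In particular, for $j\ge1$ and $c>0$,
\begin{equation}\label{chain}
\prod_{i=1}^r\Big(1+\frac j{c+r-i}\Big)\ge1+\frac{jr}c,\qquad\text{with equality for }j=1.
\end{equation}
\end{lem}

\begin{proof}
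The function $\varphi(t)=\log(1+j(\mathrm e^t-1))$ is concave and $\varphi(0)=0$. So $\log(1+jx)/\log(1+x)$ is non-increasing in $x$, and the claim follows on taking logarithms. The product in (\ref{chain}) telescopes for $j=1$.
\end{proof}

We prove Proposition \ref{vertex} for each family in turn.

\subsection{Orthogonal algebras}

Let $v=\w_r$. If $r=N/2$, then $a$ and $b$ are even. Take a spanning tree of the graph of Section \ref{graphs}, rooted at $1$, and assign to each other vertex the edge to its parent. By (\ref{edge}), $T(v)\ge\prod_{i=2}^r(1+\frac2{\rho_1+\rho_i})=4-2/r\ge3$, contrary to $B(v)>3/7$.

So $r<N/2$, and we put $y=N-r-1$. Root the tree at $*$ if this vertex exists, and at $N/2$ otherwise. Then
\[T(v)\ge\prod_{i=1}^r\Big(1+\frac2{\rho_1+\rho_i}\Big)=\frac{N(N-1)}{(N-r)y}=1+\frac{2r}y+\frac{r(r-1)}{(N-r)y}.\]
This proves (a), strictly for $r\ge2$. For $r=1$ and $a\ge2$ it is strict too, since $1$ has a neighbour $i'\ne*$, and $f(1,i')>1+1/\rho_1=1+2/y$.

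Put $M=N-2r\ge1$. For either parity of $N$, Weyl's formula reads
\[D(jv)=\prod_{c=1}^{M-1}\prod_{i=1}^r\Big(1+\frac j{c+r-i}\Big)\prod_{1\le i\le i'\le r}\Big(1+\frac{2j}{N-i-i'}\Big).\]
By (\ref{chain}), claim (b) follows from
\[\prod_{1\le i\le i'\le r}\Big(1+\frac{2j}{N-i-i'}\Big)\ge\Big(1+\frac{2jr}y\Big)\prod_{c=M}^{y-1}\Big(1+\frac{jr}c\Big).\]
For $r=1$ this is an identity, so let $r\ge2$. For $j=1$ it is equivalent to $\binom Nr\ge h_r(y)=\binom{N-1}r+\binom{N-2}{r-1}$, which is true. If $M\ge2$, the coefficients of $j$ are at most $2/M$ on the left and at least $2/M$ on the right. If $M=1$, cancel the common factor $1+2j$. The remaining coefficients are at most $1$ on the left and at least $1$ on the right. In both cases Lemma \ref{slopes} applies.

\subsection{Symplectic algebras}

Let $N=2n$ and $v=\w_r$. For $\mf{sp}(1,2)$, formula (\ref{B}) gives $B=15/((l_1^2-l_2^2)(l_2^2-l_3^2))$. Its values at the $\w_r$ are $\frac5{12},\frac{15}{56},\frac37$, so this algebra does not occur and $n\ge4$. Put $y=n+1-r$.

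If one class lies in $\{1,\dots,r\}$, the first estimate in (\ref{edge}) holds for all edges. A spanning tree rooted at $1$ then gives
\[T(v)\ge\prod_{i=2}^n\Big(1+\frac2{\rho_1+\rho_i}\Big)=\frac{2n(2n+1)}{(n+1)(n+2)}\ge\frac{12}5.\]
Otherwise each $i\le r$ has a neighbour $i'>r$, and $T(v)\ge\prod_{i\le r}(1+1/\rho_i)^2=(1+r/y)^2$.

Some $T(v)$ is less than $7/3$. So the second case occurs, $r<n$, and $(1+r/y)^2<12/5$. Hence $T(v)>1+2r/y$ in both cases, and (a) holds strictly. The roots $e_i\pm e_{i'}$ and $2e_i$ with $i\le r<i'$ give
\[D(jv)\ge\prod_{c=1}^{2y-1}\prod_{i=1}^r\Big(1+\frac j{c+r-i}\Big)\ge g_k(2y-1)\ge g_k(y+1)\ge h_k(y).\]

\subsection{Unitary algebras}

First let $v=\w_r$. By the symmetry $i\mapsto N+1-i$ we may assume $r\le N/2$. Put $y=N-r$. Weyl's formula and (\ref{chain}) give $D(jv)\ge g_k(y)$. It remains to prove (a) and to exclude the self-dual case $r=N/2$.

\paragraph{The case $a\ge2$.} Here $N\ge5$. Call $i\le r$ and $i'>r$ {\em partners} if they lie in different classes. Each such pair contributes $1+1/(i'-i)$ to $T(v)$. If every $i\le r$ has at least two partners, then
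\[T(v)\ge\prod_{i\le r}\Big(1+\frac1{N-i}\Big)^2=\Big(1+\frac ry\Big)^2>1+\frac{2r}y.\]
Otherwise some $i_0\le r$ has at most one partner. Let $I$ be the class not containing $i_0$. If $i_0$ has no partner, $I$ has two elements that are partners of all $i'>r$. Each contributes at least $\prod_{i'>r}(1+\frac1{i'-1})=N/r$, so $T(v)\ge4$. If $i_0$ has one partner, there is an $i_1\le r$ in $I$, and both classes contain indices above $r$. Every $i'>r$ is a partner of $i_0$ or $i_1$, and each of the other $r-2$ indices $i\le r$ has a partner. Thus
\[T(v)\ge\frac Nr\cdot\frac N{N-r+2}\ge\frac{12}5.\]
Indeed, the middle term is $5/2$ for $N=5$, and at least $4N/(N+4)$ for $N\ge6$.

So $T(v)\ge\min\{12/5,\,1+2r/y\}$ always. As some $T(v)$ is less than $7/3$, we get $1+2r/y<7/3$. This gives both $r<N/2$ and (a).

\paragraph{The case $a=1$.} The small class is $\{i\}$, with the binomial probability $\pi_i=2^{1-N}\binom{N-1}{i-1}$. The product $T_i(v)$ equals $1+\frac r{i-r}$ for $i>r$ and $1+\frac{N-r}{r+1-i}$ for $i\le r$. With $x_i=|i-r-\frac12|+\frac12$, (\ref{super}) gives $1/T_i(jv)\le x_i/(x_i+k)$, which is concave in $x_i$.

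Let $r\ge2$. By the inequalities of Jensen and Cauchy--Schwarz,
\[B(jv)\le\frac{\bar x}{\bar x+k},\qquad 2\bar x:=2\sum\pi_ix_i\le1+\sqrt{(N-2r)^2+N-1}.\]
If $N=2r$, then $2\bar x\le3r/2$ and $B(v)\le3/7$, which is excluded. If $N>2r$, we need $2\bar x\le y$. This follows from $N-1\le(r-1)(2N-3r-1)$, which holds unless $(N,r)=(5,2)$. In that case $2\bar x=23/8<y$.

Let $r=1$, and pair $i$ with $N+1-i$, which has the same probability. For $1<i<N$ we have $x_i+x_{N+1-i}=y$, so the mean of the two terms $1/T(jv)$ is at most $y/(y+2k)$. For the pair $\{1,N\}$ the terms are $1/g_k(y)$ and $y/(y+k)$. The same bound on their mean is equivalent to $g_k(y)\ge(1+2k/y)(1+k/y)$, which holds because $y\ge2$.

\paragraph{The self-dual weights.} Finally let $v=\w_r+\w_{N-r}$ with $r<N/2$, so that $k=2jr$. Keep $y=N-r$. Since $B(\w_r)\ge B(v)>3/7$, claim (a) holds for $\w_r$. Log-convexity and symmetry give $B(jv)\le B(2j\w_r)\le y/(y+2k)$. For $j=1$ this forces $y>3r$, so $y\ge4$ and $N-2r\ge2$.

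Split the indices into consecutive blocks of sizes $r$, $N-2r$, $r$, and apply (\ref{chain}) to the roots joining each two blocks. This gives
\[D(jv)\ge\prod_{c=1}^{N-2r}\Big(1+\frac k{2c}\Big)^2\prod_{c=N-2r+1}^{y}\Big(1+\frac kc\Big)>\frac{(1+k/2)^2}{1+k}\,g_k(y)\ge h_k(y).\]
The last step is equivalent to $k(y+k)\ge4(k+1)$, which holds as $y\ge4$ and $k\ge2$. So (b) is strict, and Proposition \ref{vertex} is proved. \qed

\section{Proof of Theorems \ref{list} and \ref{linear}}

\begin{proof}[Proof of Theorem \ref{linear}]
By Lemma \ref{red}, $\sigma(W_i)\ge\sigma$ for every factor. The ratios $q/p=2,\frac73,\frac52$ correspond to $\sigma=\frac13,\frac25,\frac37$. Part 1 now follows from Proposition \ref{nontensor}, since two exceptional factors would give $\sigma\le4/25$.

For part 2, let $\lambda$ be the highest weight of $W'$, and let $B$ and $D$ be the products of the corresponding functions for the $\g_i$. Write $\lambda=\sum m_vv$ with integers $m_v\ge1$ and distinct elementary weights $v$ of the $\g_i$, of degrees $d_v$. Then $k=\sum m_vd_v$. If $W'$ is self-dual, choose all $v$ self-dual and put $f=h_k$. Otherwise put $f=g_k$.

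The function $F(s)=f(2ks/(1-s))$ on $(0,1)$ is a power series with non-negative coefficients. So it is increasing, and $\log F$ is convex in $\log s$. Put $\lambda_v=(k/d_v)v$. Since $B(v)\ge B(\lambda)\ge\sigma>3/7$, Proposition \ref{vertex} gives $D(\lambda_v)\ge F(B(\lambda_v))$. Now $\lambda=\sum t_v\lambda_v$ is a convex combination, with $t_v=m_vd_v/k$. By Lemma \ref{major},
\[D(\lambda)\ge\prod D(\lambda_v)^{t_v}\ge\prod F(B(\lambda_v))^{t_v}\ge F\Big(\prod B(\lambda_v)^{t_v}\Big)\ge F(B(\lambda))\ge F(\sigma)=f(y),\]
where $y=k(q-p)/p$. If $W'$ is not self-dual, then $\mu\ge2$ and $2g_k(y)>h_k(y)$. So in both cases $p+q=\mu D(\lambda)\ge h_k(y)$. Multiplying by $\frac q{p+q}=\frac{y+k}{y+2k}$ gives $q\ge g_k(y)$, which is (\ref{KK}).

If equality holds, then $W'$ is self-dual and $\mu=1$, so $\mf c=0$. As $\log D$ is strictly concave, there is only one $v$. By Proposition \ref{vertex}, the Lie algebra is $\mf{so}(1,m)$ and $\lambda=k\w_1$. Conversely, the signature of $\cH_k$ gives equality.
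\end{proof}

\begin{lem}\label{standard}
The standard groups are exactly the connected irreducible groups with a single factor, of degree one.
\end{lem}

\begin{proof}
For such a group, $V$ is a sum of copies of $\F^{a,b}$ as a $\g_1$-module. The commutant of $\g_1$ on $\F^{a,b}$ is $\F$. So $V=\F^{a,b}\otimes_\F\F^d$, and the compact group $C$ generated by $\mf c$ acts on $\F^d$, unitarily in a suitable basis. The $\g_1$-submodules of $V$ are the spaces $\F^{a,b}\otimes_\F U$ for $\F$-subspaces $U$. Hence $V$ is irreducible exactly when $C$ is $\F$-irreducible. By Lemma \ref{red}, the scalar product is a multiple of the product form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list} and the corollaries]
Let $G$ be connected and irreducible but not standard, and suppose that $x=q/p>5/2$. Then $k\ge2$, and (\ref{KK}) can be written as
\begin{equation}\label{mono}
\prod_{i=1}^{k-1}\Big(1+\frac{k(x-1)}i\Big)\le p.
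\end{equation}
The left side increases strictly with $k$. For $k=2$ it is $2x-1$. Hence $q\le p(p+1)/2$, with equality only for $SO_0(1,p)$ on $\cH_2$. If instead $p(p+1)/2\le q\le5p/2$, then $p\le4$, and the claim is read off from Theorem \ref{small}, whose proof in the appendix does not use Theorem \ref{list}.

For $k\ge3$, (\ref{mono}) gives $(3x-1)(3x-2)\le2p$, and Corollary \ref{quad} follows. For coprime $p,q$ a standard group has $\F=\R$ and $d=1$. The identity component of the Zariski closure of $\Gamma$ contains a finite index subgroup of $\Gamma$ and is therefore irreducible. This proves Corollary \ref{dense}.
\end{proof}

\appendix
\section{Appendix: index at most seven}

We prove Theorem \ref{small}. In the notation of Lemma \ref{red}, a factor has index at most $3$ if $\mu\ge2$. The same holds if $s\ge2$, because a product of signatures $(p_1,q_1)$ and $(p_2,q_2)$ has index $p_1q_2+p_2q_1$. So we need the factors with $\sigma>0$ that have index at most $3$, or are orthogonal of index at most $7$.

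If $q>5p/2$, (\ref{mono}) gives $k\le2$. If $q\le5p/2$ and a factor has ratio $q'/p'>5/2$, the same argument applies to the irreducible real representation defined by that factor alone, whose index is at most $7$. All other factors have dimension at most $10$, or are orthogonal of dimension at most $24$. By Weyl's formula, and omitting degree one and the modules that are neutral or not Hermitian, the candidates are as follows. Their signatures come from the splitting under $\mf k$.

\begin{itemize}
\item Tensor modules of degree two. If $E$ has signature $(A,A')$, the two parts of $\Lambda^2E$ have dimensions $AA'$ and $\binom A2+\binom{A'}2$, and those of $S^2E$ have dimensions $AA'$ and $\binom{A+1}2+\binom{A'+1}2$. Removing a trace lowers the second number by one. The adjoint module of $\mf{su}(a,b)$ has parts $2ab$ and $a^2+b^2-1$. The bounds on the index leave $\cH_2$ and $\Lambda^2$ for $\mf{so}(1,m)$, $\Lambda^2$ and $S^2_0$ for $\mf{so}(2,3)$, $\Lambda^2$ for $\mf{so}(2,4)$, $S^2$ and its dual for $\mf{su}(1,2)$ and $\mf{su}(1,3)$, the adjoint module of $\mf{su}(1,3)$, and $\Lambda^2_0$ for $\mf{sp}(1,2)$.
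\item The modules $\cH_k$ of $\mf{so}(1,2)$, with signature $(k,k+1)$.
\item The modules $U\otimes\overline U^*$. For $\dim U=3$ the signature is $(3,6)$, and $\g=\mf{sl}(2,\C)$ or $\mf{sl}(3,\C)$. For $\dim U=4$ it is $(6,10)$, and the self-dual cases are $\mf{sl}(2,\C)$ and $\mf{sp}(4,\C)$.
\item Modules of split algebras: $(3,4)$ and $(6,8)$ for $\mf g_{2(2)}$, $(3,5)$ for $\mf{sl}(3,\R)$, $(6,9)$ and $(9,11)$ for $\mf{so}(3,3)$, $(6,8)$ and $(9,12)$ for $\mf{sp}(6,\R)$, and $(10,14)$ for $\mf{sl}(5,\R)$.
\item The module of $\mf{su}(1,3)$ with highest weight $2\w_2$, of signature $(8,12)$, and the ten-dimensional modules of $\mf{su}(1,2)$ and $\mf{so}(2,4)$, which have signature $(4,6)$ and are not self-dual. None of these meets the bounds.
\end{itemize}

If $s\ge2$, the index of $W'$ is at least $4$. So $\mu=1$ and all factors are self-dual. Three factors give index at least $13$. Two factors must have signatures $(1,m),(1,l)$ or $(1,2),(2,3)$. This yields item 2 and the two products in signature $(7,8)$.

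Let $s=1$. For $\mu=1$ we obtain the orthogonal candidates of index at most $7$. For $\mu\ge2$ the factor is one of the following eight. It is orthogonal in the cases $(2,3)$ and $(3,4)$ of $\mf{so}(1,2)$, $(3,4)$ of $\mf g_{2(2)}$, $(3,5)$ of $\mf{sl}(3,\R)$ and $(3,6)$ of $\mf{so}(1,3)$. It is not self-dual in the cases $(2,4)$ of $\mf{su}(1,2)$, $(3,6)$ of $\mf{sl}(3,\C)$ and $(3,7)$ of $\mf{su}(1,3)$.

Suppose $\mu=2$. A self-dual $W_0$ of dimension two is symplectic and would need a symplectic factor. Hence $\dim W_0=1$, $V=(W_1)_\R$ and $\mf c\subset\mf u(1)$. The five orthogonal factors have real forms, so irreducibility requires $S^1$. For the other three it is optional. Finally, $\mu\ge3$ forces $\mu=3$, a self-dual factor of index two, and a self-dual $W_0$ of dimension three. This is $SO(3)\cdot SO_0(1,2)\subset SO(6,9)$. All groups obtained are irreducible by construction, and they are not standard by Lemma \ref{standard}. \qed

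\end{document}
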